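\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4}

\def\mn{{\mu\nu}}
\def\Lm{{\cal L}_m}
\def\St{{\cal S}}
\def\ii{{\rm i}}

\begin{document}

\title{The Exact Energy Condition for Positive Mass in $f(R)$ gravity with non-minimal curvature-matter coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gravity models in which a function of the scalar curvature multiplies the matter Lagrangian are usually tested against the pointwise energy conditions and the Dolgov-Kawasaki criterion. In this paper, one finds the condition that is necessary and sufficient for such a model, with a perfect fluid and a Minkowski vacuum, to have non-negative energy for all asymptotically flat initial data. It is an average of the dominant energy condition over paths in the curvature-density plane, and involves no background metric. Whenever it fails there are smooth data of arbitrarily negative mass. One shows that this happens in models that obey the Dolgov-Kawasaki criterion, and classifies completely the power-law couplings to $R+\epsilon R^2$ gravity.
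\end{abstract}

\maketitle

\section{Introduction}

Extensions of general relativity whose action is non-linear in the scalar curvature have been widely studied as alternatives to dark energy and dark matter (see Ref. \cite{Review} for a review). In some of them the curvature also multiplies the matter Lagrangian density $\Lm$ \cite{NO,BBHL}:
\begin{equation}\label{action}
S=\int\left[\frac12 f_1(R)+f_2(R)\Lm\right]\sqrt{-g}\,d^4x\,.
\end{equation}
With signature $(-,+,+,+)$ and units $8\pi G=c=1$, the field equations read
\begin{equation}\label{field}
\Phi R_\mn-\frac12f_1g_\mn-(\nabla_\mu\nabla_\nu-g_\mn\Box)\Phi=f_2T_\mn\,,
\end{equation}
where $\Phi=f_1'+2\Lm f_2'$ and a prime stands for $d/dR$.

Bertolami and Sequeira \cite{BS} wrote the four pointwise energy conditions of this theory on a flat Robertson-Walker background, and compared them with the generalized Dolgov-Kawasaki criterion \cite{DK,Faraoni},
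\begin{equation}\label{DKcrit}
\Gamma\equiv f_1''+2\Lm f_2''\geq0\,.
\end{equation}
Their energy conditions depend on the deceleration, jerk and snap of the background, and so test a solution rather than a model. Similar analyses have since been made for more general couplings \cite{Wang,Haghani,Batic}. Tamanini and Koivisto \cite{TK} took matter to be a scalar field and required a positive energy density and a real, subluminal sound speed in the Einstein frame. None of these works determines when the total energy is bounded from below.

In general relativity, positivity of the energy follows from the dominant energy condition (DEC) \cite{SY,Witten}. It extends to $f(R)$ gravity with a non-negative scalar potential \cite{Strominger,MS}. For a minimally coupled scalar field, Boucher and Townsend showed that a superpotential suffices even if the potential is somewhere negative \cite{Boucher,Townsend}. Townsend also argued that it is necessary (see the discussion in Ref. \cite{Amsel}), and negative energies have been obtained from large homogeneous regions of negative potential \cite{HHM}. Sufficient conditions are further known for $P(X,\phi)$ theories \cite{Elder} and, very recently, in the form of an averaged inequality whose constants are tied to the given slice \cite{HKP}.

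In this work one obtains a condition on $f_1$, $f_2$ and the equation of state which is both necessary and sufficient for positive energy in the theory (\ref{action}) with a perfect fluid. The spinor argument adapts that of Refs. \cite{Witten,Boucher,Townsend}, and the scaling argument that of Ref. \cite{HHM}. No novelty is claimed for the case without a fluid. What is new is the exact criterion for a fluid coupled to curvature, and the instability it reveals. As one shall see, Eq. (\ref{DKcrit}) protects only fluids at rest on the initial slice. A moving fluid can carry arbitrarily negative mass, although its energy density is positive and $\Gamma>0$ everywhere.

The plan is the following. In section \ref{sec:EC} one formulates the new energy condition and proves that it is equivalent to positive energy. In section \ref{sec:DK} one relates it to the Dolgov-Kawasaki criterion and applies it to the polynomial and power-law models of Ref. \cite{BS}. Conclusions are drawn in section \ref{sec:concl}.

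\section{Energy Conditions}\label{sec:EC}

\subsection{Effective Energy-Momentum Tensor}

One considers a perfect fluid with four-velocity $u^\mu$ and a smooth equation of state $p(\rho)$, with $p(0)=0$. The choices $\Lm=-\rho$ and $\Lm=p$ define inequivalent theories \cite{BLP,BJA}, and this section applies to both. The functions $f_i$ are smooth, with
\begin{equation}
f_1(0)=0\,,\qquad f_1'(0)=f_2(0)=1\,,
\end{equation}
so that Minkowski space is a solution.

A \emph{state} is a pair $z=(R,\rho)$, and the vacuum is $z_0=(0,0)$. One fixes a connected, relatively open region $\St$ of the half-plane $\rho\geq0$, containing $z_0$, in which
\begin{equation}\label{region}
\Phi>0\,,\qquad f_2>0\,,\qquad \rho+p\geq0\,.
\end{equation}
The effective gravitational coupling $f_2/\Phi$ of Ref. \cite{BS} is then positive. The region $\St$ may be as large as Eq. (\ref{region}) allows, or may be limited to the range in which the model is trusted.

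The second derivatives of $\Phi$ in Eq. (\ref{field}) have no definite sign. They are removed by the usual change of variables \cite{MS,TK},
\begin{equation}
\tilde g_\mn=\Phi g_\mn\,,\qquad \phi=\sqrt{3/2}\,\ln\Phi\,.
\end{equation}
With $\tilde u_\mu=\sqrt\Phi\,u_\mu$ one gets
\begin{align}\label{Einstein}
\tilde G_\mn={}&\partial_\mu\phi\,\partial_\nu\phi-\frac12\tilde g_\mn(\tilde\nabla\phi)^2\nonumber\\
&+\frac{N\tilde u_\mu\tilde u_\nu+(N-U)\tilde g_\mn}{\Phi^2}\,,
\end{align}
where
\begin{equation}\label{UN}
U=f_2\rho+\frac12(\Phi R-f_1)\,,\qquad N=f_2(\rho+p)\,.
\end{equation}
Notice that $\Phi$, $U$ and $N\geq0$ are functions of the state alone. No symmetry has been assumed, and no derivative of $\Lm$ has been dropped.

\subsection{The Constraint Equations}

Let $\Sigma$ be a spacelike slice, with Einstein-frame metric $h_{ab}$, connection $D_a$ and extrinsic curvature $K_{ab}$. Let $\Pi$ be the normal derivative of $\phi$, and $v_a$ the velocity of the fluid, with speed $v$ and $\gamma^2=1/(1-v^2)$. The constraints are
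\begin{align}
\mu&\equiv\frac12\left[R_h+({\rm tr}K)^2-|K|^2\right]\nonumber\\
&=\frac12\left(\Pi^2+|d\phi|^2\right)+\mu_f\,,\label{Ham}\\
J_a&\equiv D^bK_{ab}-D_a{\rm tr}K=\Pi\,\partial_a\phi+J^f_a\,,\label{mom}
\end{align}
where
\begin{equation}
\mu_f=\frac{U+N\gamma^2v^2}{\Phi^2}\,,\qquad J^f_a=-\frac{N\gamma^2v_a}{\Phi^2}\,.
\end{equation}

One allows for a speed limit $v<\bar v(z)$, where $\bar v:\St\to(0,1]$ is any continuous function. The choice $\bar v=1$ imposes no restriction. A smaller $\bar v$ is used in section \ref{sec:DK} to keep the slice spacelike with respect to the sound cone. Since $\Phi^2(\mu_f-|J^f|)=U-Nv/(1+v)$, the infimum of $\mu_f-|J^f|$ over the allowed speeds is the continuous function
\begin{equation}\label{V}
V(z)=\frac{1}{\Phi^2}\left(U-\frac{\bar v}{1+\bar v}\,N\right)\,.
\end{equation}
For $\bar v=1$, the inequality $V\geq0$ is the pointwise DEC for the fluid in Eq. (\ref{Einstein}).

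By a \emph{data set} one means a smooth solution $(h,K,z,\Pi,v_a)$ of Eqs. (\ref{Ham}) and (\ref{mom}) with $z\in\St$ and $v<\bar v(z)$. The manifold $\Sigma$ is connected, oriented, without boundary, and consists of a compact set and finitely many asymptotically flat ends. In each end, for some $q>1/2$,
\begin{gather}
h-\delta=O_2(r^{-q})\,,\qquad K=O_1(r^{-1-q})\,,\nonumber\\
R,\ \rho,\ \Pi=O_1(r^{-2-q})\,,\label{falloff}
\end{gather}
and $\mu$ and $J$ are integrable. The subscript counts the derivatives that are controlled. Each end has an Arnowitt-Deser-Misner energy $E$ and momentum $P$, which by Eq. (\ref{falloff}) are the same for $g$ and $\tilde g$. The momentum $\Pi$ is treated as free, as befits the propagating scalar of a model with $\Gamma\neq0$.

\subsection{The Averaged Dominant Energy Condition}\label{sec:ADEC}

Consider a piecewise $C^1$ path $z(s)$ in $\St$, with $0\leq s\leq s_1$ and $z(0)=z_0$, and define
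\begin{equation}\label{B}
B(s)=\int_0^s\left(3+\frac12\phi_s^2\right)ds\,,
\end{equation}
where $\phi_s=d\phi(z(s))/ds$. One says that the averaged dominant energy condition (ADEC) holds if, for every such path,
\begin{equation}\label{ADEC}
\int_0^{s_1}V(z(s))\,e^{-B(s)}\,ds\geq0\,.
\end{equation}
The average is taken over states, not over space-time, so that the ADEC is a property of the model.

One also calls \emph{superpotential} a locally Lipschitz function $W\geq0$ on $\St$ such that $W(z_0)=0$, $V+3W^2\geq0$, and
\begin{equation}\label{W}
2\left(\frac{dW}{d\sigma}\right)^2\leq(V+3W^2)\left(\frac{d\phi}{d\sigma}\right)^2
\end{equation}
along every smooth curve $z(\sigma)$ in $\St$, wherever $dW/d\sigma$ exists. Notice that $W$ is constant along any curve on which $\Phi$ is constant.

The main result of this paper is that \emph{the following four statements are equivalent:}
\begin{enumerate}
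\item[(a)] \emph{every data set has $E\geq|P|$ in each end;}
\item[(b)] \emph{$E$ is bounded from below over all data sets;}
\item[(c)] \emph{the ADEC holds;}
\item[(d)] \emph{a superpotential exists.}
\end{enumerate}
Clearly (a) implies (b). One now shows that (c) implies (d), and the next two subsections close the circle.

Along a path, let $y(s)$ solve the linear equation
\begin{equation}\label{y}
y_s=V+\left(3+\frac12\phi_s^2\right)y\,.
\end{equation}
If $y(0)=0$, then $y(s_1)e^{-B(s_1)}$ is the integral in Eq. (\ref{ADEC}). Let $Y(z)$ be the infimum of $y(s_1)$ over all paths from $z_0$ to $z$. The ADEC gives $0\leq Y<\infty$ and $Y(z_0)=0$, and one sets $W=\sqrt Y$.

Paths can be concatenated, and the solution of Eq. (\ref{y}) is continuous and increasing in its initial value. Hence, along any path from $z_1$ to $z_2$, the solution that starts at $Y(z_1)$ ends at a value not smaller than $Y(z_2)$. For a path that stays at one point, this gives $V+3W^2\geq0$.

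Take next a smooth curve $z(\sigma)$, $\sigma\geq0$, and $\eta>0$. Let $Z(\sigma)$ solve
\begin{equation}\label{Z}
\frac{dZ}{d\sigma}=\frac12\alpha F\,,\qquad Z(0)=W(z(0))+\eta\,,
\end{equation}
where
\begin{align}
\alpha&=\left[(d\phi/d\sigma)^2+\eta^2\right]^{1/2}\,,\nonumber\\
F&=\left[2\max(V+3Z^2,0)+\eta^2\right]^{1/2}\,.
\end{align}
Since $F$ grows at most linearly with $Z$, the solution exists along the whole curve and is bounded uniformly for $\eta\leq1$. Reparametrize the curve by $ds=(\alpha Z/F)\,d\sigma$. Then $(Z^2)_s=F^2$ and $Z^2\phi_s^2\leq F^2$, so that
\begin{equation}
(Z^2)_s\geq V+3Z^2+\frac12\phi_s^2Z^2\,.
\end{equation}
Comparison with Eq. (\ref{y}) yields $W(z(\sigma))\leq Z(\sigma)$.

Applying this bound to short straight segments and letting $\eta\to0$, one finds first that $W$ is locally bounded, and then that it is locally Lipschitz. Letting $\eta\to0$ and then $\sigma\to0$, one gets
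\begin{equation}
\frac{dW}{d\sigma}\leq\sqrt{\frac{V+3W^2}{2}}\,\left|\frac{d\phi}{d\sigma}\right|
\end{equation}
wherever the derivative exists. The same bound for the reversed curve completes Eq. (\ref{W}). Thus, $W$ is a superpotential.

\subsection{Positive Energy}

Assume (d), take any data set, and regard $W$ as a locally Lipschitz function on $\Sigma$. Equation (\ref{W}) holds in every direction at almost every point, and hence
\begin{equation}\label{omega}
dW=\omega\,d\phi\,,\qquad 2\omega^2\leq V+3W^2\,,
\end{equation}
for some function $\omega$. By Eq. (\ref{falloff}), $W=O(r^{-2-q})$ and $dW=O(r^{-3-q})$.

An oriented three-manifold is spin. One uses four-component spinors, with anti-Hermitian Clifford generators $e_a$ and a Hermitian $e_0$ that anticommutes with them, where $e_ae_b+e_be_a=-2\delta_{ab}$ and $e_0^2=1$. Setting $\sigma_{ab}=\delta_{ab}+e_ae_b$ and $\bar D_a=D_a+\frac12K_{ab}e_be_0$, Witten's identity reads \cite{Witten,PT}
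\begin{align}\label{Wid}
D_a{\rm Re}\langle\psi,\sigma_{ab}\bar D_b\psi\rangle={}&|\bar D\psi|^2-|e_a\bar D_a\psi|^2\nonumber\\
&+\frac12\langle\psi,(\mu+J_ae_ae_0)\psi\rangle\,.
\end{align}
Following Refs. \cite{Boucher,Townsend}, one introduces
\begin{equation}
\hat D_a=\bar D_a+\frac{\ii}{2}We_a\,,\qquad {\cal D}=e_a\hat D_a\,.
\end{equation}
Since $\sigma_{ab}e_b=-2e_a$, replacing $\bar D$ by $\hat D$ changes the left-hand side of Eq. (\ref{Wid}) by
\begin{equation}
-\partial_aW\langle\psi,\ii e_a\psi\rangle-2W\,{\rm Re}\langle D_a\psi,\ii e_a\psi\rangle\,.
\end{equation}
The difference of squares, which equals $\langle\bar D_a\psi,\sigma_{ab}\bar D_b\psi\rangle$, changes by
\begin{equation}
-2W\,{\rm Re}\langle\bar D_a\psi,\ii e_a\psi\rangle-\frac32W^2|\psi|^2\,.
\end{equation}
The two derivative terms agree, because they differ by a multiple of ${\rm Re}\langle\psi,\ii e_0\psi\rangle=0$. Therefore Eq. (\ref{Wid}) holds for $\hat D$ with $\mu+J_ae_ae_0$ replaced by
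\begin{equation}
{\cal M}=\mu+3W^2+J_ae_ae_0-2\ii\,\partial_aW e_a\,.
\end{equation}

The matrices $\partial_a\phi\,e_ae_0$ and $\ii\,\partial_a\phi\,e_a$ are Hermitian, anticommute, and both square to $|d\phi|^2$. Thus, by Eqs. (\ref{Ham}), (\ref{mom}) and (\ref{omega}),
\begin{align}\label{Mpos}
{\cal M}&\geq\frac12\left(\Pi^2+|d\phi|^2\right)-|d\phi|\sqrt{\Pi^2+4\omega^2}\nonumber\\
&\qquad+\mu_f-|J^f|+3W^2\nonumber\\
&\geq V+3W^2-2\omega^2\geq0\,.
\end{align}
The same estimate holds with $W$ replaced by $-W$.

Let $\psi_0$ be constant in one end and vanish in the others. Let ${\cal H}$ be the completion of the compactly supported spinors in the $L^2$ norm $\|D\xi\|$, which controls $\|\xi/r\|$ by Hardy's inequality. The surface term in Eq. (\ref{Wid}) is the standard one \cite{PT,Lee}, and $W$ does not contribute to it since $r^2W\to0$. Hence, for $\psi=\psi_0+\xi$ with $\xi\in{\cal H}$,
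\begin{multline}\label{int}
\frac12\langle\psi_0,(E+P_ae_ae_0)\psi_0\rangle\\
=\int_\Sigma\left[|\hat D\psi|^2-|{\cal D}\psi|^2+\frac12\langle\psi,{\cal M}\psi\rangle\right].
\end{multline}

It remains to solve ${\cal D}\psi=0$. If $\hat D\xi=0$, the gradient of $|\xi|$ is bounded by a multiple of $(|K|+W)|\xi|$. As $|K|+W$ is integrable along radial rays, such a $\xi$ lies in ${\cal H}$ only if it vanishes. Moreover, $\hat D-D$ is a compact operator from ${\cal H}$ to $L^2$. These two facts give the first of the inequalities
\begin{equation}\label{coercive}
\|D\xi\|\leq C\|\hat D\xi\|\leq C\|{\cal D}\xi\|\,,
\end{equation}
and Eq. (\ref{int}) with $\psi_0=0$ gives the second. So ${\cal D}:{\cal H}\to L^2$ has closed range.

The formal adjoint ${\cal D}^*$ is ${\cal D}$ with $W\to-W$, and obeys the same estimate. A spinor $\chi\in L^2$ orthogonal to the range solves ${\cal D}^*\chi=0$, and is locally in $H^1$ by elliptic regularity. Cutting it off at radius $r_c$, one finds that the ${\cal H}$ norm of the result is $O(1/r_c)$, whence $\chi=0$. Thus ${\cal D}$ is onto.

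Since ${\cal D}\psi_0\in L^2$, there is a $\xi\in{\cal H}$ with ${\cal D}(\psi_0+\xi)=0$, and the right-hand side of Eq. (\ref{int}) is then non-negative. Choosing $P_ae_ae_0\psi_0=-|P|\psi_0$, one obtains $E\geq|P|$, which is (a).

\subsection{Negative Energy}\label{sec:neg}

Suppose now that the ADEC fails. One builds spherically symmetric data on $\mathbb R^3$,
\begin{equation}
h=dl^2+r^2d\Omega^2\,,\qquad K=k\,dl^2+r\beta\,d\Omega^2\,.
\end{equation}
The geometric sides of Eqs. (\ref{Ham}) and (\ref{mom}) are
\begin{align}
\mu&=\frac{1-r_l^2+\beta^2}{r^2}-\frac{2r_{ll}}{r}+\frac{2k\beta}{r}\,,\label{musph}\\
J_l&=\frac2r\,(kr_l-\beta_l)\,.\label{Jsph}
\end{align}
For $r_l>0$, Eq. (\ref{Jsph}) merely determines $k$. Writing $\beta=\tau r_l$ and $A=(1-\tau^2)r_l^2$, with $0\leq\tau<1$, Eq. (\ref{musph}) is then equivalent to
\begin{equation}
\frac{d}{dr}\left[r(1-A)\right]=r^2(\mu-\tau J_l)\,.
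\end{equation}
One lets the fluid move inwards with speed $v$, and chooses $\Pi=\tau\phi_l$. This gives
\begin{equation}\label{Aeq}
\frac{d(rA)}{dr}=1-r^2Q-\frac12r^2A\,\phi_r^2\,,
\end{equation}
where
\begin{equation}\label{Q}
Q=\frac{U+N\gamma^2v(v-\tau)}{\Phi^2}\,.
\end{equation}
The functions $z(r)$, $v(r)$ and $\tau(r)$ are free, and any solution $A>0$ solves the constraints. It is important to realize that $Q\to V$ if one takes first $\tau\to1$ and then $v\to\bar v$.

Take a path that violates Eq. (\ref{ADEC}). Choose $v(s)$ slightly below $\bar v(z(s))$, and then a constant $\tau$ close to $1$, so that the resulting function $Q=Q_0(s)$ makes
\begin{equation}
I(s)=\int_0^sQ_0\,e^{-B}ds
\end{equation}
negative at $s=s_1$. The function $I$ is $C^1$, so by Sard's theorem it has a regular value in $(I(s_1),0)$. Stop the path at the first point $s_*$ where this value is reached. Then $I(s)\geq I(s_*)$ for $s\leq s_*$, and $Q_*\equiv Q_0(s_*)<0$. Keeping $z$ and $v$ constant for $s>s_*$, one has
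\begin{equation}\label{Theta}
\Theta(s)\equiv\int_s^\infty Q_0\,e^{-B}ds<0\quad\mbox{for all }s\geq0\,.
\end{equation}

Extend $z$ and $v$ by constants to $s<0$ and mollify them. The path stays in $\St$ with $v<\bar v$, and $\phi_s$ changes little in $L^2$, so the strict inequality (\ref{Theta}) survives. After a shift of $s$, one may thus assume that $z$ and $v$ are smooth, that $z=z_0$ for $s\leq0$, and that both are constant for large $s$.

Now set $r=r_1e^{-s}$, with $r_1$ large. To make the centre regular, multiply $v$ and $\tau$ by a cutoff that equals $1$ for $r\geq r_0$ and vanishes near $r=0$. For $r\leq r_0$ the state is constant, and $|Q|,|Q_*|\leq C$ with $C$ independent of $r_0$ and $r_1$. Fixing $r_0$ so that $2Cr_0^2\leq1$, one has $r^{-2}-Q\geq-Q_0$ everywhere. The solution of Eq. (\ref{Aeq}) that is regular at the centre is
\begin{equation}\label{Asol}
\frac{A}{r^2}=e^{B}\int_s^\infty\left(r^{-2}-Q\right)e^{-B}ds\geq-e^{B}\Theta(s)>0\,.
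\end{equation}
Near $r=0$ it describes a ball of constant curvature with $K=0$.

For $r\geq r_1$ the state is the vacuum, $Q=0$, and $A=1-E/(4\pi r)$. One may switch off $v$ and $\tau$ there without changing $A$, so that the far region is a static slice of the Schwarzschild solution. Evaluating Eq. (\ref{Asol}) at $s=0$, one finds
\begin{equation}\label{Eneg}
E\leq4\pi\left(r_1-|\Theta(0)|\,r_1^3\right)\,.
\end{equation}
For large $r_1$ these are smooth, complete data sets, and $E\to-\infty$ as $r_1\to\infty$. Since $A>0$, no symmetry sphere is trapped in the Einstein frame. Thus (b) implies (c), which completes the proof.

Two tests follow at once. If $V\geq0$ in $\St$, the energy is non-negative. If $V$ is unbounded from below along a curve of constant $\Phi$ in $\St$, then so is the energy, because a superpotential would be constant on that curve and satisfy $V\geq-3W^2$.

\section{Beyond the Dolgov-Kawasaki Criterion}\label{sec:DK}

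\subsection{Energy Density and Sound Speed}

In what follows, one takes $\Lm=-\rho$, so that $\Phi=f_1'-2\rho f_2'$ and $\Gamma=f_1''-2\rho f_2''$. From Eq. (\ref{UN}) one has $\partial U/\partial R=R\Gamma/2$, and thus
\begin{equation}\label{WEC}
U=\rho+\frac12\int_0^R\bar R\,\Gamma(\bar R,\rho)\,d\bar R\,.
\end{equation}
If the Dolgov-Kawasaki criterion holds between $0$ and $R$, then $U\geq\rho$, and the weak energy condition holds in the Einstein frame. Data made of such states with $v=0$ obey $\mu\geq|J|$ and have $E\geq|P|$. Conversely, if $f_1''(0)<0$ then $V<0$ for $\rho=0$ and small $R\neq0$, and the ADEC fails. The criterion is therefore necessary at the vacuum and sufficient for a fluid at rest. It says nothing about the term proportional to $N$ in Eq. (\ref{V}).

The trace of Eq. (\ref{field}) makes $\tilde\Box\phi=\sqrt{3/2}\,\Box\Phi/\Phi^2$ an algebraic function of the state. By the Bianchi identity, the fluid in Eq. (\ref{Einstein}) then obeys the Euler equations with a source that contains only first derivatives of $\phi$. Its squared sound speed is hence $\partial(N-U)/\partial U$ at fixed $\Phi$. For $\Gamma>0$ and fixed $\Phi$ one has $\Gamma\,dR=2f_2'\,d\rho$ and $dU=f_2\,d\rho$, so that
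\begin{equation}\label{cs}
c_s^2=\frac{dp}{d\rho}+\frac{2(\rho+p)f_2'^{\,2}}{f_2\Gamma}\,.
\end{equation}
This is the fluid counterpart of the speed computed in Ref. \cite{TK}. Along a curve of constant $\Phi$, $d(2U-N)=(1-c_s^2)\,dU$, so compression can destroy the DEC only where $c_s>1$.

When $c_s>1$, a slice can serve as a Cauchy surface for sound only if $vc_s<1$. One therefore considers, besides $\bar v=1$, the choice $\bar v=1/\max(1,c_s)$. In the latter case,
\begin{equation}\label{Vc}
\Phi^2V=U-\frac{N}{1+\max(1,c_s)}\,.
\end{equation}
Below, every positivity statement is proved for $\bar v=1$, and every instability for Eq. (\ref{Vc}). The conclusions thus hold for both choices.

Hereafter $p=w\rho$ with $0\leq w\leq1$ and $f_1''(0)>0$. Unless stated otherwise, $\St$ is the connected component of $\{\Phi>0,\ f_2>0,\ \Gamma>0\}$ that contains $z_0$. \emph{Every state considered then has a positive effective coupling and obeys the Dolgov-Kawasaki criterion.} For $\bar v=1$,
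\begin{equation}\label{V1}
2\Phi^2V=Rf_1'-f_1+\rho\left[(1-w)f_2-2Rf_2'\right]\,.
\end{equation}

\subsection{Polynomial Models}

Suppose first that $f_1''>0$ and $f_2'\geq0$ for all $R$, so that $Rf_1'-f_1\geq0$. The bracket in Eq. (\ref{V1}) can be negative only for $R>0$ and $f_2'>0$. There $\Phi>0$ implies $\rho<f_1'/(2f_2')$, whence
\begin{equation}
2\Phi^2V\geq\frac{(1-w)f_1'f_2}{2f_2'}-f_1\,.
\end{equation}
Thus the energy is non-negative if
\begin{equation}\label{suff}
f_2^2/f_1^{1-w}\ \mbox{ is non-increasing for }R>0\,.
\end{equation}

Suppose instead that $f_1$ and $f_2$ are polynomials of degrees $n>m\geq1$, with $f_1''>0$ everywhere and $f_2>0$ for $R\geq0$. For $R_0$ large and $R\geq R_0$ one has $f_2'>0$, $f_2''\geq0$ and $f_1''f_2'>f_1'f_2''$. The segment $\rho=0$, $0\leq R\leq R_0$ lies in $\St$. So does the curve
\begin{equation}
\rho=\frac{f_1'(R)-\Phi_0}{2f_2'(R)}\,,\qquad R\geq R_0\,,
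\end{equation}
with $\Phi_0=f_1'(R_0)$, since on it $\Phi=\Phi_0$ and
\begin{equation}
f_2'\Gamma=f_1''f_2'-f_1'f_2''+\Phi_0f_2''>0\,.
\end{equation}
As $R\to\infty$ along this curve,
\begin{gather}
U\sim\frac{n-m}{2m}f_1\,,\qquad N\sim\frac{(1+w)n}{2m}f_1\,,\nonumber\\
\Gamma\sim\frac{n(n-m)f_1}{R^2}\,,\qquad c_s^2\to c_\infty^2=\frac{wn+m}{n-m}\,.
\end{gather}
In particular $N/U\to1+c_\infty^2$. If $c_\infty>1$, Eq. (\ref{Vc}) gives
\begin{equation}\label{limit}
\frac{\Phi^2V}{U}\to\frac{c_\infty(1-c_\infty)}{1+c_\infty}<0\,,
\end{equation}
and $V\to-\infty$. Hence \emph{the energy is unbounded from below whenever}
\begin{equation}\label{nogo}
2m>(1-w)\,n\,,
\end{equation}
however small the coefficients of the coupling may be.

This threshold cannot be lowered. Take $m$ odd with $2m<(1-w)n$, and $f_2=1+\lambda R^m$. Condition (\ref{suff}) reads
\begin{equation}
(1-w)\frac{Rf_1'}{f_1}\geq\frac{2m\lambda R^m}{1+\lambda R^m}\,.
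\end{equation}
The left-hand side is at least $1-w>0$, and exceeds $2m$ for large $R$. The inequality thus holds for all sufficiently small $\lambda>0$.

\subsection{Classification of the Power-Law Models}

The models of Ref. \cite{BS} have $f_1=R+\epsilon R^n$ and $f_2=1+\lambda R^m$, which one takes with integer $n\geq2$ and $m\geq1$. The vacuum has $\Gamma>0$ only for $n=2$ and $\epsilon>0$, as one now assumes. Equation (\ref{V1}) becomes
\begin{equation}\label{Vpow}
2\Phi^2V=\epsilon R^2+(1-w)\rho-(2m-1+w)\lambda\rho R^m\,.
\end{equation}
This is non-negative if $\lambda=0$.

For $m\geq3$, the inequality $\Gamma>0$ gives $\epsilon R^2\geq m(m-1)\lambda\rho R^m$. Since $m(m-1)\geq2m-1+w$, one has $V\geq0$ for every $\lambda$.

For $m=2$ and $\lambda\leq0$, Eq. (\ref{Vpow}) is manifestly non-negative. For $m=2$ and $\lambda>0$ one has $\Gamma=2\epsilon-4\lambda\rho$ and $\Phi=1+\Gamma R$. The curve $R=1/\Gamma$, $0\leq\rho<\epsilon/(2\lambda)$, has $\Phi=2$ and is joined to the vacuum along $\rho=0$. On it $U=\rho+R/4$, while $N\propto R^2$ and $c_s^2\propto R$ as $R\to\infty$. By Eq. (\ref{Vc}), $V$ diverges as $-R^{3/2}$.

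For $m=1$ and $\lambda\neq0$, $\Gamma=2\epsilon$ and $\St$ is the convex set defined by $\rho\geq0$, $f_2>0$ and $\Phi>0$. In terms of
\begin{equation}
x=1+\lambda R\,,\qquad \delta=\frac{\lambda(1-\Phi)}{2\epsilon}-1\,,
\end{equation}
one finds $\rho=\epsilon(x+\delta)/\lambda^2$ and
\begin{gather}
U=\frac{\epsilon}{\lambda^2}\left(\frac{x^2+1}{2}+\delta\right),\qquad N=(1+w)x\rho\,,\nonumber\\
c_s^2=w+(1+w)\left(1+\frac{\delta}{x}\right).\label{linear}
\end{gather}
For any $\Phi>0$ one can let $x\to\infty$ within $\St$. If $w>0$, then $c_\infty^2=1+2w$, Eq. (\ref{limit}) applies, and $V\to-\infty$. If $w=0$ and $\delta>0$, then $c_s>1$, and expanding Eq. (\ref{Vc}) gives
\begin{equation}
\Phi^2V=-\frac{3\epsilon\,\delta}{8\lambda^2}\,x+O(1)\to-\infty\,.
\end{equation}
States with $\delta>0$ exist precisely when $\lambda<0$ or $\lambda>2\epsilon$. In the remaining case, $w=0$ and $0<\lambda\leq2\epsilon$, condition (\ref{suff}) reduces to $1+(2\epsilon-\lambda)R\geq0$ for $R>0$, and holds.

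The results are collected in Table \ref{tab}. Notice that the dust models with $m=1$ and $0<\lambda\leq2\epsilon$ also have $c_s<1$ throughout $\St$. Subluminal sound is not necessary for positive energy, however. For $m=2$ and $\lambda<0$ the energy is non-negative, although Eq. (\ref{cs}) diverges as $f_2\to0$.

\begin{table}[t]
\begin{tabular}{|c|c|c|}
\hline
 & $w=0$ & $0<w\leq1$\\
\hline
$m=1$ & $0\leq\lambda\leq2\epsilon$ & $\lambda=0$\\
\hline
$m=2$ & $\lambda\leq0$ & $\lambda\leq0$\\
\hline
$m\geq3$ & any $\lambda$ & any $\lambda$\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions for $E\geq|P|$ when $f_1=R+\epsilon R^2$, $\epsilon>0$, $f_2=1+\lambda R^m$ and $\Lm=-\rho$. For all other values of $\lambda$ the energy is unbounded from below, on data with $\Gamma>0$ and $vc_s<1$.}
\label{tab}
\end{table}

Finally, one shows that the ADEC is strictly weaker than the pointwise DEC. Take dust with $m=1$, $\lambda=-2\epsilon$ and $\bar v=1$, and restrict $\St$ to $R>-1/\epsilon$, that is, to $x<3$. Then $\delta=\Phi-2$ and
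\begin{equation}
\Phi^2V=\frac{1+\delta(2-x)}{8\epsilon}\,,
\end{equation}
which is negative for $\Phi>3$ and $x$ close to $3$. For $\Phi\leq2$, the bound $x\geq-\delta$ gives $V\geq(\Phi-1)^2/(8\epsilon\Phi^2)$. For $\Phi\geq2$,
\begin{equation}
V\geq\frac{3-\Phi}{8\epsilon\Phi^2}\geq-\frac{1}{96\epsilon}\,.
\end{equation}
Define
\begin{equation}
W=\sqrt{\frac{3}{32\epsilon}}\left(\ln\Phi+\frac1\Phi-1\right),\qquad1\leq\Phi\leq2\,,
\end{equation}
and continue it by constants on both sides. In this interval $2(dW/d\phi)^2=(\Phi-1)^2/(8\epsilon\Phi^2)\leq V$. For $\Phi\geq2$ one has $V+3W^2>0$, since $27(\ln2-1/2)^2>1$. Thus $W$ is a superpotential, and the energy is non-negative even though the DEC is violated.

\section{Conclusions and Outlook}\label{sec:concl}

In this work, the energy conditions of the theory (\ref{action}) with a perfect fluid were examined from the point of view of the total energy. In section \ref{sec:EC} it was shown that a single background-independent condition, Eq. (\ref{ADEC}), decides its sign. Either all asymptotically flat data satisfy $E\geq|P|$, with no assumption of symmetry, or there are smooth spherical data of arbitrarily negative energy.

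In section \ref{sec:DK} the Dolgov-Kawasaki criterion was found to imply the weak energy condition in the Einstein frame, but not a lower bound on the energy. The polynomial models obeying Eq. (\ref{nogo}) have no ground state, and the couplings to $R+\epsilon R^2$ gravity that have one are listed in Table \ref{tab}. For a linear coupling, where Eq. (\ref{DKcrit}) places no restriction on $\lambda$, positive energy requires $0\leq\lambda\leq2\epsilon$ for dust and $\lambda=0$ for $w>0$.

These results concern the energy of initial data, and do not give the time evolution of the negative-mass configurations or a rate for their formation. If a model is trusted only in a limited range of states, Eq. (\ref{ADEC}) should be applied to that range, as in the last example. Models with negative powers of $R$, which lack a regular Minkowski vacuum, are not covered. Their treatment, and that of matter with anisotropic stresses, are left open.

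\end{document}
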